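\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\F}{\mathbf F}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\W}{\mathbf W}
\newcommand{\Y}{\mathbf Y}
\newcommand{\HH}{\mathbf H}
\newcommand{\Z}{\mathbf Z}
\newcommand{\rr}{\mathbf r}
\newcommand{\g}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{\large\bf Persistence of Overheating under Mesh Refinement\\ in Godunov-type Schemes for Weak Receding Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two gas streams recede from each other, conservative schemes compute a spurious temperature spike between them, although the exact solution is continuous and isentropic. It is widely reported that mesh refinement does not remove this overheating, but to our knowledge this has not been proved for any Eulerian scheme. This paper settles the question for weak symmetric receding flows of an ideal gas and a class of fully discrete first-order upwind schemes. Every scheme in the class that resolves contact discontinuities exactly has a temperature error that survives mesh refinement. For the Godunov, Roe, and HLLC schemes, the limiting relative error in the central cells is $(\gamma-1)\frac{1-\nu}{2-\nu}\eps^2+O(\eps^{7/3})$, where $\eps$ is the Mach number and $\nu$ is the Courant number. Every scheme in the class that diffuses stationary contacts, such as HLL, converges uniformly. Both results rest on a total variation bound that is uniform in the number of time steps. We obtain it by combining a weighted wave interaction estimate with a logarithmic bound on the numerical entropy production. No a priori bound on the numerical solution is assumed.
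\end{abstract}

\section{Introduction}

This paper studies the overheating anomaly of shock-capturing schemes for gas dynamics. The one-dimensional Euler equations of an ideal gas read
\begin{equation}\label{euler}
\U_t+\F(\U)_x=\mathbf 0,\qquad \U=(\rho,\rho u,E)^\top,\qquad \F=\big(\rho u,\rho u^2+p,(E+p)u\big)^\top,
\end{equation}
with $E=\frac{p}{\gamma-1}+\frac12\rho u^2$ and $\gamma>1$. The temperature, sound speed, and specific entropy are $\theta=p/\rho$, $c=\sqrt{\gamma\theta}$, and $s=\frac1{\gamma-1}\ln(\gamma p/\rho^\gamma)$. In suitable units, the symmetric \emph{receding flow} has the initial data
\begin{equation}\label{data}
(\rho,u,p)(x,0)=\big(1,\ \eps\operatorname{sign}x,\ 1/\gamma\big),
\end{equation}
where $\eps>0$ is the Mach number. For $\eps<2/(\gamma-1)$, the exact solution $\U^{\rm ex}$ consists of two centered rarefaction waves. Between them the gas is at rest, with pressure $p_*$ and temperature $\theta_*=(1-\frac{\gamma-1}2\eps)^2/\gamma$. This solution has $s\equiv0$ and is Lipschitz continuous at every positive time.

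We approximate \eqref{euler}--\eqref{data} on the cells $I_j=((j-1)\Delta x,j\Delta x)$ by
\begin{equation}\label{scheme}
\U_j^{n+1}=\U_j^n-\nu\big(\hF^n_j-\hF^n_{j-1}\big),\qquad \hF_j^n=\hF(\U_j^n,\U_{j+1}^n),\qquad \nu=\frac{\Delta t}{\Delta x}\in(0,1),
\end{equation}
where $\U_j^0$ is the value of the data on $I_j$. The sequence $\U_j^n$ does not depend on $\Delta x$. Thus refining the mesh at a fixed time $t=n\Delta t$ means letting $n\to\infty$.

Spurious heating at a symmetry plane is one of the oldest known defects of shock capturing. For colliding streams it is called wall heating. It was studied by Noh \cite{Noh}, who proposed artificial heat conduction as a remedy, and later by Menikoff \cite{Menikoff} and Rider \cite{Rider}. For receding streams it is familiar from the ``123 problem'' \cite{EMRS,Toro}. Liou \cite{Liou12,Liou13,Liou17} singled out this case as an open problem. He observed that the spike is not reduced by mesh refinement, traced it to entropy generated in the first time step, and argued that it is inevitable in the usual finite volume framework. Gouasmi, Murman, and Duraisamy \cite{GMD} found that even fully discrete entropy conservation need not prevent it. These works rely on computations and on the analysis of the first step. Whether the heat stays in place during all the later steps was not decided.

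Existing convergence theory does not decide it either. Relative entropy estimates, such as those of Luk\'a\v cov\'a-Medvi\v dov\'a, She, and Yuan \cite{LSY} and the recent optimal-order ones of Brunk, Luk\'a\v cov\'a-Medvi\v dov\'a, and Yu \cite{BLY}, bound $L^2$ errors for regular solutions. They do not determine the height of a spike created by discontinuous data. Uniform total variation (TV) bounds are known for the semi-discrete upwind scheme with speeds of one sign \cite{Bianchini}, and for the Godunov scheme when all wave curves are straight lines \cite{LT,BJ}. Neither setting contains our problem. In fact, Baiti, Bressan, and Jenssen \cite{BBJ} showed that the Godunov scheme admits no uniform TV bound for general systems.

A proof must overcome the following difficulties:
\begin{itemize}
\item Any residual velocity near the origin mixes the hot cells with colder ones. To show that the spike survives, we need this velocity to be \emph{summable} in $n$, whereas entropy estimates control only squares.
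\item Each time step lets a wave create new waves by interacting with itself. Glimm's interaction potential does not control this effect.
\item The contact field has no numerical dissipation where $u=0$, and the fluxes are not smooth there.
\end{itemize}
Our contributions, all for sufficiently small $\eps$, are as follows:
\begin{itemize}
\item We prove a uniform TV bound, and uniform convergence of velocity and pressure, for a class of fluxes containing the Godunov, Roe, HLLC, and HLL fluxes.
\item For contact-resolving fluxes we prove that overheating persists as $n\to\infty$, and we compute the limiting layer to leading order in $\eps$.
\item For contact-diffusive fluxes we prove uniform convergence of all variables. Hence conservation and first-step entropy production alone do not force a persistent spike.
\end{itemize}

Section \ref{sec2} introduces the fluxes and states the results. Sections \ref{sec3} and \ref{sec4} analyze the discrete waves and the entropy production. Section \ref{sec5} proves the TV bound, Section \ref{sec6} determines the overheating layer, and Section \ref{sec7} concludes.

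\section{Numerical fluxes and main results}\label{sec2}

In this section, we define the class of fluxes, state the main theorems, and verify the hypotheses for four Riemann solvers.

\subsection{Admissible fluxes}

Let $\U_\circ$ be the state $(\rho,u,p)=(1,0,1/\gamma)$. All states below lie in a small fixed ball $\mathcal N$ centered at $\U_\circ$. With $H=(E+p)/\rho$, the eigenvalues and eigenvectors of $\F'$ are
\[
\lambda_{1,3}=u\mp c,\quad \lambda_2=u,\qquad \rr_{1,3}=(1,u\mp c,H\mp uc)^\top,\quad \rr_2=(1,u,u^2/2)^\top .
\]
We define the wave amplitudes $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of a jump, and its acoustic and contact parts, by
\[
\U_R-\U_L=\sum_{i=1}^3\sigma_i\rr_i(\U_L),\qquad \alpha=(\sigma_1,\sigma_3),\qquad\beta=\sigma_2 .
\]
We also set $e=|\alpha|^3+|\alpha||\beta|$. The state $\U+\beta\rr_2(\U)$ has the same velocity and pressure as $\U$. Consequently,
\begin{equation}\label{line}
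\F(\U+\beta\rr_2)=\F(\U)+u\beta\rr_2,\qquad |u_R-u_L|+|p_R-p_L|\le C|\alpha| .
\end{equation}
We often use the fact that every $C^2$ function satisfies
\begin{equation}\label{split}
f(\alpha,\beta)=f(\alpha,0)+f(0,\beta)-f(0,0)+O(|\alpha||\beta|).
\end{equation}

\begin{definition}
A function $\g(\U,\alpha)$ is a quadratic term if $\g(\U,\tau\alpha)=\tau^2\g(\U,\alpha)$ for $\tau\ge0$ and
\begin{equation}\label{quad}
|\g(\U,\alpha)-\g(\U',\alpha')|\le C(|\alpha|+|\alpha'|)|\alpha-\alpha'|+C|\alpha|^2|\U-\U'| .
\end{equation}
\end{definition}

\begin{definition}
A flux $\hF$ is admissible if it is mirror symmetric, meaning $\hF(\mathbf J\U_R,\mathbf J\U_L)=-\mathbf J\hF(\U_L,\U_R)$ for $\mathbf J={\rm diag}\{1,-1,1\}$, and if
\begin{equation}\label{flux}
\hF(\U_L,\U_R)=\F(\U_L)+\lambda_1\sigma_1\rr_1+\tfrac12(u_L-d)\beta\rr_2+\g(\U_L,\alpha)+O(e).
\end{equation}
Here $\lambda_1,\rr_1,\rr_2$ are evaluated at $\U_L$, $\g$ is a quadratic term, and the contact viscosity $d=d(\U_L,\U_R)$ satisfies
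\[
|u_L|\le d\le 1+C(|\U_L-\U_\circ|+|\U_R-\U_\circ|).
\]
The flux is contact-resolving if $d=|u_L|$, and contact-diffusive if $\inf d>0$.
\end{definition}

The entropy density $S=\rho s$ has the gradient
\[
\W=\nabla S=\frac1\theta\Big(\frac{u^2}2-\frac{\gamma\theta}{\gamma-1}+\theta s,\ -u,\ 1\Big)^\top,
\]
which satisfies $\W\cdot\rr_1=\W\cdot\rr_3=s$ and $\W\cdot\F=Su-\rho u$. To each admissible flux we attach the number
\[
\chi=\gamma^{-1}\,\W(\U_\circ)\cdot\g\big(\U_\circ,(0,1)\big).
\]

\subsection{Main results}

Constants $C$ and $O(\cdot)$ depend only on $\gamma$, $\nu$, and the flux. A subscript $j$ allows dependence on $j$ as well. We identify $\U^n$ with the function equal to $\U_j^n$ on $I_j$.

\begin{theorem}\label{thm1}
Let $\hF$ be admissible and $\nu\in(0,1)$. There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the scheme \eqref{scheme} is defined for all $n$ and
\begin{equation}\label{TV}
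\sup_{n}\sum_j|\U_{j+1}^n-\U_j^n|\le C\eps .
\end{equation}
Moreover, for $n\ge1$,
\[
\big\|(u^n,p^n)-(u^{\rm ex},p^{\rm ex})(\cdot,n\Delta t)\big\|_{L^\infty(\mathbb R)}\le Cn^{-1/80}.
\]
If $\hF$ is contact-diffusive, then also $\|\U^n-\U^{\rm ex}(\cdot,n\Delta t)\|_{L^\infty(\mathbb R)}\le Cn^{-1/80}$.
\end{theorem}

To describe the layer, let $\pi_j^n=\binom nj\nu^j(1-\nu)^{n-j}$ for $0\le j\le n$, and $\pi_j^n=0$ otherwise. Put $\mu_j=\sum_{n\ge0}(\pi_j^n)^2$ and
\[
\kappa_1=\nu(1-\nu)\mu_0-\nu\chi\mu_1,\qquad 
\kappa_j=\nu(1-\nu)\mu_{j-1}-\nu\chi(\mu_j-\mu_{j-1})\quad(j\ge2).
\]

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $\hF$ be contact-resolving. Then $\U_j^\infty=\lim_{n\to\infty}\U_j^n$ exists for each $j$. It has velocity $0$ and pressure $p_*$, and its temperature satisfies
\begin{equation}\label{layer}
\frac{\theta_j^\infty}{\theta_*}=\frac{\theta_{1-j}^\infty}{\theta_*}=1+(\gamma-1)\kappa_j\eps^2+O_j(\eps^{7/3}),\qquad j\ge1 .
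\end{equation}
At least one $\kappa_j$ is positive. Hence, after decreasing $\eps_0$,
\[
\liminf_{n\to\infty}\ \sup_x\big(\theta^n(x)-\theta^{\rm ex}(x,n\Delta t)\big)\ge C^{-1}\eps^2 .
\]
\end{theorem}

\subsection{Four Riemann solvers}

For HLL and HLLC we use the wave speeds
\[
\Lambda_L=\min\{\lambda_1(\U_L),\lambda_1(\U')\},\qquad \Lambda_R=\max\{\lambda_3(\U_R),\lambda_3(\U'')\}.
\]
Here either $(\U',\U'')=(\U_R,\U_L)$, as proposed by Davis, or both states are the Roe average, as proposed by Einfeldt; see \cite{EMRS,Toro}.

\begin{proposition}\label{prop}
The Godunov \cite{Godunov}, Roe \cite{Roe}, and HLLC \cite{TSS} fluxes are admissible and contact-resolving, with $\chi=0$. The HLL flux \cite{HLL} is admissible and contact-diffusive.
\end{proposition}

\begin{proof}
All four fluxes are mirror symmetric by construction. The speeds satisfy
\[
\Lambda=(\Lambda_L,\Lambda_R)=\Lambda^0+\Lambda^1(\U_L,\alpha)+O(|\alpha|^2+|\beta|),\qquad \Lambda^0=(\lambda_1,\lambda_3)(\U_L),
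\]
where each entry of $\Lambda^1$ is a minimum or maximum of two linear forms in $\alpha$ with smooth coefficients. Let $f(\U_L,\alpha,\beta;\Lambda)$ be of class $C^{2,1}$, with $\Lambda$ regarded as an independent variable. By \eqref{split} and Taylor's formula, at the actual speeds we have
\begin{equation}\label{tame}
f=f(\U_L,0,\beta;\Lambda)+\partial_\alpha f(\U_L,0,0;\Lambda^0)\alpha+(\text{a quadratic term})+O(e).
\end{equation}

\textbf{Godunov, Roe, HLLC.} Near $\U_\circ$ these fluxes have the form
\[
\hF=\F(\U_L)+\mathbf A+\min\{v,0\}\,\mathbf C,
\]
where $\mathbf A$ is the flux jump across the first wave, and $v$ and $\mathbf C$ are the speed and the state jump of the middle wave. For Roe and HLLC, the functions $\mathbf A,v,\mathbf C$ are smooth. For Godunov they are $C^{2,1}$, by the $C^{2,1}$ regularity of Lax's wave curves and the implicit function theorem \cite[Chapter 5]{Bressan}.

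At $\alpha=0$, and for any $\Lambda$, all three solvers give $\mathbf A=\mathbf 0$, $v=u_L$, and $\mathbf C=\beta\rr_2$. Their linearizations at $\sigma=0$, $\Lambda=\Lambda^0$ coincide with the characteristic decomposition. By \eqref{tame}, we have $\mathbf A=\lambda_1\sigma_1\rr_1$ and $\mathbf C=\beta\rr_2$ up to quadratic terms and $O(e)$. Since $v=u_L+O(|\alpha|)$, replacing $\min\{v,0\}$ by $\min\{u_L,0\}$ costs $O(e)$. This gives \eqref{flux} with $d=|u_L|$.

In each case $\mathbf A=k(\rr_1+O(|\sigma|))$ with a scalar $k=\lambda_1\sigma_1+O(|\sigma|^2)$. This is immediate for Godunov and Roe. For HLLC it follows from the formula
\[
\mathbf A=\Lambda_L\frac{\rho_L(v-u_L)}{\Lambda_L-v}\big(1,\ \Lambda_L,\ H_L+(\Lambda_L-u_L)v\big)^\top .
\]
Take $\U_L=\U_\circ$ and $\sigma=(0,0,\tau)$ with $\tau>0$. Then $k=O(\tau^2)$ and $v\mathbf C=O(\tau^3)$. Thus $\g(\U_\circ,(0,1))$ is a multiple of $\rr_1(\U_\circ)$, and $\chi=0$.

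\textbf{HLL.} We apply \eqref{tame} to
\[
\hF-\F(\U_L)=\frac{\Lambda_L}{\Lambda_R-\Lambda_L}\big(\Lambda_R(\U_R-\U_L)-\F(\U_R)+\F(\U_L)\big).
\]
This gives \eqref{flux} with $d=u_L-2\Lambda_L(\Lambda_R-u_L)/(\Lambda_R-\Lambda_L)$. This function is Lipschitz and equals $1$ at $(\U_\circ,\U_\circ)$.
\end{proof}

\begin{remark}[Godunov, Roe, HLLC]
For these schemes every $\kappa_j=\nu(1-\nu)\mu_{j-1}$ is positive. Summing the series gives
\[
\kappa_1=\frac{1-\nu}{2-\nu},\qquad \kappa_2=\frac{(1-\nu)\big(1+(1-\nu)^2\big)}{(2-\nu)^3}.
\]
So the three schemes leave the same layer to leading order, and a smaller time step increases its leading-order height at the center.
\end{remark}

\section{Wave analysis for the discrete solution}\label{sec3}

In this section, we derive transport equations for the wave amplitudes and estimate interactions between different families. From now on $\Delta x=1$, $t_n=\nu n$, and $\eps$ is small. We write $\jump f_j=f_{j+1}-f_j$ and omit the superscript $n$ when possible.

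\subsection{Transport of wave amplitudes}

Let $\sigma_{i,j}$, $\alpha_j$, $\beta_j$, $d_j$, $e_j$, and $\g_j$ belong to the pair $(\U_j,\U_{j+1})$. Define
\[
(a_{1,j},b_{1,j})=(0,-\nu\lambda_1(\U_j)),\quad (a_{2,j},b_{2,j})=\tfrac\nu2(d_j+u_j,\,d_j-u_j),\quad (a_{3,j},b_{3,j})=(\nu\lambda_3(\U_j),0).
\]
These numbers are nonnegative, and $a_{i,j}-b_{i,j}=\nu\lambda_i(\U_j)$. We take $\mathcal N$ so small that, for all $j,k$,
\begin{equation}\label{cfl}
a_{i,j}+b_{i,k}\le\tfrac{1+\nu}2,\qquad a_{3,j},\,b_{1,j}\ge\tfrac\nu2,\qquad \lambda_{i+1}(\U_j)-\lambda_i(\U_k)\ge\tfrac12 .
\end{equation}
The newly created waves $R_{i,j}^n$ are defined by
\begin{equation}\label{transport}
\sigma_{i,j}^{n+1}=a_{i,j-1}\sigma_{i,j-1}+(1-a_{i,j}-b_{i,j})\sigma_{i,j}+b_{i,j+1}\sigma_{i,j+1}+R^n_{i,j}=:\sum_kP_{i,jk}\sigma_{i,k}+R_{i,j}^n .
\end{equation}
They vanish for $|j|>n+1$. We use the local quantities
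\[
A_j=\sum_{|k-j|\le1}|\alpha_k|,\qquad B_j=\sum_{|k-j|\le1}|\beta_k|,\qquad D_j=|\jump\alpha_{j-1}|+|\jump\alpha_j|,
\]
and the global quantities
\begin{gather*}
V^n=\sum_{i,j}|\sigma_{i,j}|,\qquad R^n=\sum_{i,j}|R_{i,j}^n|,\qquad y^n=\|\alpha\|_2^2,\qquad z^n=\|\jump\alpha\|_2^2,\\
Q^n=\sum_{i<l}\ \sum_{|j-k|\le2}|\sigma_{i,j}||\sigma_{l,k}| .
\end{gather*}

\begin{lemma}\label{lem1}
If $\U^n$ and $\U^{n+1}$ take values in $\mathcal N$, then
\begin{equation}\label{Rloc}
|R_{i,j}^n|\le C\big(A_jD_j+A_j^3+A_jB_j+|\sigma_{1,j}\sigma_{3,j}|\big).
\end{equation}
If also $V^n\le1$, then $R^n\le C(\sqrt{y^nz^n}+Q^n)\le C(V^n)^2$.
\end{lemma}

\begin{proof}
Call a term negligible if it is bounded by the right-hand side of \eqref{Rloc}. By \eqref{line} and \eqref{split}, $\jump\F_j$ equals $\sum_i\lambda_i\sigma_{i,j}\rr_i(\U_j)$ up to a quadratic term and $O(e_j)$. Hence $\bm\delta_j=\U_j^{n+1}-\U_j$ satisfies
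\begin{equation}\label{delta}
\bm\delta_j=\sum_i\big(b_{i,j}\sigma_{i,j}\rr_i(\U_j)-a_{i,j-1}\sigma_{i,j-1}\rr_i(\U_{j-1})\big)-\nu(\g_j+\widetilde\g_{j-1})+O(e_{j-1}+e_j)
\end{equation}
with another quadratic term $\widetilde\g$. By \eqref{quad}, the differences $\jump\g_j$ and $\jump{\widetilde\g}_{j-1}$ are negligible. Therefore
\[
\jump{\U^{n+1}}_j=\sum_{i,k}P_{i,jk}\sigma_{i,k}\rr_i(\U_k)+\text{negligible terms}.
\]
It remains to show that $\mathbf T_i=\sum_kP_{i,jk}\sigma_{i,k}\big(\rr_i(\U_k)-\rr_i(\U_j^{n+1})\big)$ is negligible for each $i$.

The vector $\rr_2$ depends only on $u$. By \eqref{line} and \eqref{delta},
\begin{equation}\label{delta2}
\bm\delta_j=\beta_j'\rr_2+b_{1,j}\sigma_{1,j}\rr_1-a_{3,j}\sigma_{3,j-1}\rr_3+O(A_j^2+A_jB_j),\qquad \beta_j'=b_{2,j}\beta_j-a_{2,j-1}\beta_{j-1},
\end{equation}
with eigenvectors evaluated at $\U_j$. Thus $u_{j\pm1}$ and $u_j^{n+1}$ differ from $u_j$ by $O(A_j)$, and $\mathbf T_2=O(A_jB_j)$.

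For the third family, Taylor expansion gives, up to negligible terms,
\[
\mathbf T_3=-\sigma_{3,j}\,\rr_3'(\U_j)\big(a_{3,j}\jump\U_{j-1}+\bm\delta_j\big).
\]
By \eqref{delta2}, the leading $\rr_3$ components in the last bracket cancel. What remains of the bracket is $O(|\sigma_{1,j}|+D_j+B_j+A_j^2)$, so $\mathbf T_3$ is negligible. In the same way, $\mathbf T_1$ reduces to $\sigma_{1,j}\rr_1'(\U_j)(b_{1,j}\jump\U_j-\bm\delta_j)$, where the leading $\rr_1$ components cancel. This proves \eqref{Rloc}.

The last claim follows by summation, since $\sum_j|\alpha_j|^3\le V^n\|\alpha\|_\infty^2\le2V^n\sqrt{y^nz^n}$.
\end{proof}

\subsection{Weighted interaction estimate}

Introduce the weights and the accumulated wave strengths
\[
\omega_n=(1+\eps^9n)^{1/9},\qquad G_n=V^0+\sum_{k<n}R^k,\qquad K_n=V^0+\sum_{k<n}\omega_{k+1}R^k .
\]
Initially there is a single jump, at $j=0$, with $\sigma=(-\eps,0,\eps)+O(\eps^2)$. In particular $\eps\le V^0\le3\eps$. We work under the induction hypothesis
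\begin{equation}\label{boot}
\U^0,\dots,\U^N\ \text{take values in }\mathcal N,\qquad G_N\le\sqrt\eps ,
\end{equation}
which will be verified for every $N$ in Section \ref{sec5}. Until then all time levels are at most $N$, and no constant depends on $N$. The matrices $P_i$ are nonnegative with unit column sums, so
\begin{equation}\label{VG}
V^n\le G_n\le K_n,\qquad \sup_j|\U_j^n-\U_\circ|\le CG_n .
\end{equation}

The next lemma is a time-weighted form of Glimm's transversal estimate \cite{Glimm}. Unweighted analogues for discrete and viscous waves appear in \cite{BJ,BB}.

\begin{lemma}\label{lem2}
Let $\xi=1-\nu^2/64$. Under \eqref{boot},
\begin{equation}\label{Qsum}
\sum_{k\le n}Q^k\le CG_n^2,\qquad \sum_{k\le n}\omega_kQ^k\le CG_nK_n .
\end{equation}
Moreover, for every $j$ and every $m\le n$,
\begin{equation}\label{trace}
\sum_{k\le n}|\alpha_j^k|\le CG_n,\qquad \sum_{m\le k\le n}|\alpha_j^k|\le C_j\,\eps\,\xi^m+C\sum_{k<n}R^k .
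\end{equation}
\end{lemma}

\begin{proof}
Regard the coefficients in \eqref{transport} as given. A random walker of family $i$, at site $j$ and time $k$, moves right with probability $a_{i,j}^k$ and left with probability $b_{i,j}^k$. Release walkers of mass $|\sigma_{i,0}^0|$ at site $0$ and time $0$, and of mass $|R_{i,j}^{k-1}|$ at site $j$ and time $k$. By \eqref{transport}, $|\sigma_{i,j}^n|$ is at most the expected mass of family $i$ at site $j$ and time $n$.

Take two independent walkers of families $i<l$. Let $X_k$ be the position of the second minus that of the first, and let $m$ be the later release time. Then $|X_m|\le2m$. The increments of $X$ are bounded by $2$ and, by \eqref{cfl}, have conditional mean at least $\nu/2$. Put $\tau=\nu/16$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$,
\begin{equation}\label{mart}
\mathbb E\big[\exp(-\tau(X_{k+1}-X_k))\mid\text{past}\big]\le1-\tfrac12\tau\nu+4\tau^2=\xi .
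\end{equation}

We draw two consequences. First, applying \eqref{mart} from the first visit of $X$ to $[-2,2]$ shows that the expected number of visits is at most $\exp(4\tau)/(1-\xi)$. Second,
\[
\mathbb P(|X_{m+k}|\le2)\le\exp(\tau(2m+2))\,\xi^k\le\xi^{k/2}\qquad\text{for }k\ge C(m+1).
\]
Since $\omega_{m+k}\le\omega_m(1+\frac k{m+1})$, the two facts give
\[
\sum_k\omega_{m+k}\,\mathbb P(|X_{m+k}|\le2)\le C\omega_m .
\]
Bound $\omega_m$ by the sum of the weights at the two release times. Multiplying by the two masses and summing over all pairs yields the weighted bound in \eqref{Qsum}. The unweighted bound uses only the first consequence.

Inequality \eqref{mart} also holds when one walker is acoustic and the other is frozen at $j$, with the sign of $X$ chosen suitably. So an acoustic walker spends an expected time at most $C$ at $j$. One released at time $0$ is at $j$ at time $k$ with probability at most $\exp(\tau|j|)\xi^k$. This proves \eqref{trace}.
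\end{proof}

\section{Entropy analysis}\label{sec4}

In this section, we compute the entropy produced in each cell and show that the accumulated dissipation grows at most logarithmically. The relative entropy is $\eta(\U|\bar\U)=S(\bar\U)+\W(\bar\U)\cdot(\U-\bar\U)-S(\U)$. Taylor expansion gives
\begin{equation}\label{hess}
\bar\theta\,\eta(\U|\bar\U)=\frac{\bar\rho}2(u-\bar u)^2+\frac{(p-\bar p)^2}{2\gamma\bar p}+\frac{(\gamma-1)\bar p}{2\gamma}(s-\bar s)^2+O(|\U-\bar\U|^3).
\end{equation}
In particular, $S$ is uniformly concave in $\mathcal N$, and at $\U_\circ$ we have
\begin{equation}\label{orth}
-\rr_1^\top S''\rr_1=-\rr_3^\top S''\rr_3=2\gamma,\qquad \rr_1^\top S''\rr_3=0 .
\end{equation}

\subsection{Cell entropy balance}

Let $f_j(\tau)=\eta(\U_j+\tau\rr_2(\U_j)\,|\,\U_j)$. We define the numerical entropy flux by
\begin{equation}\label{qhat}
\widehat q_j=S_ju_j+\W_j\cdot\big(\hF_j-\F(\U_j)\big)+\nu^{-1}\Pi_j^-,\qquad \Pi_j^-=b_{2,j}f_j(\beta_j)+\gamma\nu\sigma_{1,j}^2 .
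\end{equation}

\begin{lemma}\label{lem3}
Under \eqref{boot}, the production $\mathcal P_j^n=S_j^{n+1}-S_j^n+\nu(\widehat q_j-\widehat q_{j-1})$ satisfies
\begin{equation}\label{prod}
\mathcal P_j^n=\gamma\nu(1-\nu)\big(\sigma_{3,j-1}^2+\sigma_{1,j}^2\big)+\mathcal M_j+O\big(G_nA_j^2+A_jB_j\big),
\end{equation}
where $\mathcal M_j$ lies between two fixed positive multiples of $a_{2,j-1}\beta_{j-1}^2+b_{2,j}\beta_j^2$.
\end{lemma}

\begin{proof}
We use Tadmor's interface production \cite{Tadmor},
\[
\Pi_j=\nu\big(\jump\W_j\cdot\hF_j+\jump{\rho u}_j\big).
\]
Substituting \eqref{scheme} and using $\W\cdot\F=Su-\rho u$ gives the identity
\begin{equation}\label{Pid}
\mathcal P_j=\Pi_j^-+\Pi_{j-1}-\Pi_{j-1}^--\eta(\U_j^{n+1}|\U_j).
\end{equation}

The terms $\g+O(e)$ in \eqref{flux} contribute $O(e_j)$ to $\Pi_j$. We drop them, freeze $\U_j$ and $d_j$, and apply \eqref{split}. When $\alpha_j=0$, relation \eqref{line} gives exactly
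\[
\Pi_j=b_{2,j}\,\eta(\U_{j+1}|\U_j)+a_{2,j}\,\eta(\U_j|\U_{j+1}).
\]
When $\beta_j=0$, we use that $\F$ is the gradient of $-\rho u$ with respect to $\W$. The trapezoidal rule and \eqref{orth} then give
\[
\Pi_j=-\frac\nu2\jump\W_j\cdot\sum_{i=1,3}|\lambda_i|\sigma_{i,j}\rr_i+O(|\alpha_j|^3)=\gamma\nu|\alpha_j|^2+O(G_n|\alpha_j|^2).
\]
Combining the two cases at the interface $j-1$, we obtain
\[
\Pi_{j-1}-\Pi_{j-1}^-=a_{2,j-1}f_j(-\beta_{j-1})+\gamma\nu\sigma_{3,j-1}^2+O(G_nA_j^2+A_jB_j).
\]
Next, \eqref{delta2}, \eqref{split}, and \eqref{orth} give
\[
\eta(\U_j^{n+1}|\U_j)=f_j(\beta_j')+\gamma\nu^2\big(\sigma_{3,j-1}^2+\sigma_{1,j}^2\big)+O(G_nA_j^2+A_jB_j).
\]
Write $a=a_{2,j-1}$ and $b=b_{2,j}$. Then \eqref{Pid} becomes \eqref{prod} with
\[
\mathcal M_j=af_j(-\beta_{j-1})+bf_j(\beta_j)-f_j(b\beta_j-a\beta_{j-1}).
\]
This is the Jensen gap of the uniformly convex function $f_j$ for the weights $a,b,1-a-b$ at the points $-\beta_{j-1},\beta_j,0$. It is comparable to the variance of this distribution. The variance lies between $(1-a-b)(a\beta_{j-1}^2+b\beta_j^2)$ and $a\beta_{j-1}^2+b\beta_j^2$, so \eqref{cfl} finishes the proof.
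\end{proof}

\subsection{Logarithmic bound on the dissipation}

Set $\bar\U(x,t)=\U^{\rm ex}(x,t+1)$. Its first derivatives are bounded by $C/(t+1)$, its spatial variation is $O(\eps)$, and
\begin{equation}\label{fan}
\bar s=0,\qquad \bar u_x\ge0,\qquad |\bar\theta_x|=(\gamma-1)\bar\theta\,\bar u_x/\bar c .
\end{equation}
If the flux is contact-diffusive, let $\mathcal D=\{1,2,3\}$ and $\Z=\U$. Otherwise let $\mathcal D=\{1,3\}$ and $\Z=(u,p)$. Thus $\mathcal D$ lists the dissipated families. We put $y_{\mathcal D}^n=\sum_{i\in\mathcal D}\|\sigma_i^n\|_2^2\ge y^n$.

We use the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}. The favorable sign for rarefaction waves is known \cite{CFL,FKV}, and we include the short computation. The consistency error is controlled by the total variation, as in \cite{LSY}.

\begin{lemma}\label{lem4}
Let $\mathcal E^n=\int_{\mathbb R}\bar\theta\,\eta(\U^n|\bar\U)\,dx$, evaluated at $t=t_n$. Under \eqref{boot},
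\begin{gather}
\mathcal E^n+\sum_{k<n}y_{\mathcal D}^k\le CG_n\ln(n+2),\label{log}\\
\|\Z^n-\bar\Z(\cdot,t_n)\|_{L^\infty}^4\le C\ln(n+2)\Big(y_{\mathcal D}^n+\frac1{n+1}\Big).\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Define $\Y=(\U,S)$, $\HH=(\F,Su)$, and
\[
\bm\phi=\Big(\frac{\bar u^2}2-\bar h,\ -\bar u,\ 1,\ -\bar\theta\Big),\qquad \bar h=\frac{\gamma\bar\theta}{\gamma-1}.
\]
Then $\bar\theta\eta(\U|\bar\U)=\bm\phi\cdot(\Y-\bar\Y)$ and $\bar\Y_t+\bar\HH_x=\mathbf 0$. Let
\[
\mathcal K(\U)=\bm\phi_t\cdot(\Y-\bar\Y)+\bm\phi_x\cdot(\HH-\bar\HH),\qquad w=u-\bar u .
\]
The equations $\bar u_t+\bar u\bar u_x+\bar h_x=0$ and $\bar\theta_t+\bar u\bar\theta_x+(\gamma-1)\bar\theta\bar u_x=0$ give
\[
\mathcal K=-\bar u_x\Big(\rho w^2+(\gamma-1)\big(\bar\theta\eta(\U|\bar\U)-\tfrac12\rho w^2\big)\Big)-\rho sw\,\bar\theta_x .
\]
Put $\zeta=(\gamma-1)\bar\theta s/\bar c$. By \eqref{hess} and \eqref{fan},
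\[
\mathcal K\le-\bar u_x\Big(\bar\rho\big(w^2-|w\zeta|+\tfrac12\zeta^2\big)+\frac{\gamma-1}{2\gamma\bar p}(p-\bar p)^2-C|\U-\bar\U|^3\Big).
\]
The quadratic part is positive definite. Hence $\mathcal K(\U^n)\le0$ by \eqref{boot} and \eqref{VG}.

Let $\widetilde\HH$ be the continuous piecewise linear function with value $(\hF_j,\widehat q_j)$ at $x=j$. On $I_j$ we have $\Y^{n+1}-\Y^n=-\nu\widetilde\HH_x+(\mathbf 0,\mathcal P_j)$. Multiply by $\bm\phi(\cdot,t_{n+1})$ and integrate by parts over a large interval. The boundary terms cancel with those of the exact solution, which leaves
\[
\mathcal E^{n+1}-\mathcal E^n+\sum_j\bar\theta_j\mathcal P_j=\int_{t_n}^{t_{n+1}}\!\!\!\int\Big(\mathcal K(\U^n)+\bm\phi_x(x,t_{n+1})\cdot\widetilde\HH-\bm\phi_x(x,t)\cdot\HH(\U^n)\Big)dx\,dt .
\]
Here $\bar\theta_j$ is the mean of $\bar\theta(\cdot,t_{n+1})$ on $I_j$. The $x$-integral of the last two terms is at most
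\[
\|\bm\phi_x(t_{n+1})\|_{L^\infty}\|\widetilde\HH-\HH(\U^n)\|_{L^1}+\|\bm\phi(t_{n+1})-\bm\phi(t)\|_{L^\infty}{\rm TV}(\HH(\U^n))\le\frac{CV^n}{n+1}.
\]
Lemma \ref{lem3} gives $\sum_j\bar\theta_j\mathcal P_j\ge C^{-1}y_{\mathcal D}^n-CQ^n$. Summing in $n$, and using \eqref{Qsum} and $\mathcal E^0\le C\eps^2$, we obtain \eqref{log}.

Finally, let $\mathbf v_j=\Z_j^n-\bar\Z(j,t_n)$. Then $\|\mathbf v\|_2^2\le C\ln(n+2)$ by \eqref{log}, and $\|\jump{\mathbf v}\|_2^2\le C(y_{\mathcal D}^n+\frac1{n+1})$ by \eqref{line}. The inequality $\|\mathbf v\|_\infty^2\le2\|\mathbf v\|_2\|\jump{\mathbf v}\|_2$ yields \eqref{sup}.
\end{proof}

\section{Uniform total variation bound}\label{sec5}

In this section, we control the self-interaction term $\sqrt{y^nz^n}$ of Lemma \ref{lem1} and prove Theorem \ref{thm1}. The bound \eqref{log} diverges as $n\to\infty$. We compensate for this by gaining the factor
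\[
M_n=K_n/\omega_n ,
\]
which will turn out to decay algebraically.

\subsection{Local sums of wave amplitudes}

For $i\in\mathcal D$, let $m_i^n(L)$ be the supremum of $|\sum_{j\in I}\sigma_{i,j}^n|$ over all intervals $I\subset\mathbb Z$ with at most $L$ points.

\begin{lemma}\label{lem5}
Under \eqref{boot}, for each $n$ there is an integer $L\ge1$ such that $1/L\le CM_n$ and $m_i^n(L)\le CM_n$ for all $i\in\mathcal D$. In particular, $\|\sigma_i^n\|_\infty\le CM_n$ for $i\in\mathcal D$.
\end{lemma}

\begin{proof}
If $n<\eps^{-9}$, then $\omega_n\le2$. Hence $V^n\le2M_n$ and $\eps\le2M_n$, and we take $L=\lceil1/\eps\rceil$. Now let $n\ge\eps^{-9}$ and $L=\lfloor\sqrt n\rfloor$. Since $n^{-1/9}\le2\eps/\omega_n\le2M_n$, we have $1/L\le CM_n$.

By \eqref{log}, there is $n_0\in[n-L,n)$ with $y_{\mathcal D}^{n_0}\le Cn^{-1/2}\ln n$. By \eqref{sup} and the Lipschitz bound on $\bar\U$, the oscillation of $\Z^{n_0}$ over any $3L+1$ consecutive cells is at most $Cn^{-1/9}$. For $i\in\mathcal D$ we have
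\[
\sigma_{i,j}=\bm\ell_i(\U_j)\cdot\jump\Z_j+O(|\alpha_j||\sigma_j|)
\]
with smooth $\bm\ell_i$. This is clear for $\Z=\U$. For $\Z=(u,p)$ it follows from \eqref{line} and \eqref{split}, and the main term for $i=1,3$ is $\jump p/(2c^2)\mp\rho\jump u/(2c)$. The sequence $\bm\ell_i(\U_j)$ has variation at most $C$. Summation by parts therefore gives
\begin{equation}\label{good}
m_i^{n_0}(3L)\le Cn^{-1/9}+C\sqrt{y^{n_0}}\,V^{n_0}\le Cn^{-1/9}.
\end{equation}

Next we claim that, for all $k$ and $L'$,
\begin{equation}\label{step}
m_i^{k+1}(L')\le m_i^k(L'+2)+R^k .
\end{equation}
Indeed, $\sum_{j\in I}(P_i\sigma_i)_j=\sum_j\psi_j\sigma_{i,j}$ with $\psi=P_i^\top\mathbf 1_I$. This sequence is nonnegative and supported in an interval of $L'+2$ points. The image of $\mathbf 1_{[l,\infty)}$ under $P_i^\top$ is $(\dots,0,a_{i,l-1},1-b_{i,l},1,\dots)$, which is monotone by \eqref{cfl}. Hence ${\rm TV}(\psi)\le2$. Each set $\{\psi>\tau\}$, $\tau>0$, is a union of intervals, and the integral over $\tau$ of their number is $\frac12{\rm TV}(\psi)\le1$. This proves \eqref{step}.

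Iterating \eqref{step} from $n_0$ to $n$ and using \eqref{good}, we obtain
\[
m_i^n(L)\le Cn^{-1/9}+\sum_{n/2\le k<n}R^k\le CM_n .\qedhere
\]
\end{proof}

\subsection{Energy estimate for the acoustic amplitudes}

\begin{lemma}\label{lem6}
Under \eqref{boot}, for $n<N$,
\begin{equation}\label{H1}
y^{n+1}-y^n+C^{-1}z^n\le CM_n^2y^n+CM_nQ^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $v_j=\sigma_{3,j}$ and $a_j=a_{3,j}$. By \eqref{transport} and \eqref{Rloc},
\[
v_j^{n+1}=(1-a_j)v_j+a_jv_{j-1}+O(A_j^2+A_jB_j).
\]
Squaring gives
\[
(v_j^{n+1})^2=(1-a_j)v_j^2+a_jv_{j-1}^2-a_j(1-a_j)\jump v_{j-1}^2+O(A_j^3+A_j^2B_j).
\]
We sum over $j$, using $|\jump a_j|\le C|\sigma_j|$ and \eqref{cfl}, and argue in the same way for the first family. The result is
\begin{equation}\label{H1a}
y^{n+1}-y^n+C^{-1}z^n\le C\sum_j|\alpha_j|^3+C\|\alpha\|_\infty Q^n .
\end{equation}

To estimate the cubic sum, take $L$ from Lemma \ref{lem5}. For $v=\sigma_1$ or $v=\sigma_3$, define
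\[
\bar v_j=\frac1L\sum_{k=0}^{L-1}v_{j+k},\qquad \Phi_j=\frac1L\sum_{k=0}^{L-1}\sum_{l=0}^{k-1}v_{j+l}.
\]
Then $v=\bar v-\jump\Phi$, with $|\Phi_j|\le CM_n$ and $|\bar v_j|\le CM_n/L\le CM_n^2$. Summation by parts yields
\[
\sum_j|v_j|^3=\sum_jv_j|v_j|\big(\bar v_j-\jump\Phi_j\big)\le CM_n^2y^n+CM_n\sqrt{y^nz^n}.
\]
Insert this and $\|\alpha\|_\infty\le CM_n$ into \eqref{H1a}. Young's inequality then gives \eqref{H1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Assume \eqref{boot} and put $\Omega_k=\omega_k^2/K_k$. Since $K_k$ is nondecreasing and $K_k\ge\eps$,
\[
\Omega_k-\Omega_{k-1}\le\frac{\omega_k^2-\omega_{k-1}^2}{K_k}\le\eps^8\le K_k,\qquad \Omega_0y^0\le3\eps .
\]
Also $\Omega_kM_k^2=K_k$ and $\Omega_kM_k=\omega_k$. Multiplying \eqref{H1} by $\Omega_k$ and summing by parts in time, we get
\[
\sum_{k<n}\Omega_kz^k\le C\eps+C\sum_{k<n}K_ky^k+C\sum_{k<n}\omega_kQ^k .
\]
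Now $\omega_k\sqrt{y^kz^k}\le\Omega_kz^k+K_ky^k$ and $\omega_{k+1}\le2\omega_k$. Lemmas \ref{lem1} and \ref{lem2} therefore imply
\[
K_n\le C\eps+C\sum_{k<n}K_ky^k+C\sqrt\eps\,K_n .
\]
For small $\eps$ the last term is absorbed on the left. The discrete Gronwall inequality and \eqref{log} give
\begin{equation}\label{K}
K_n\le C\eps\,(n+2)^{C\sqrt\eps}\le C\eps\,\omega_n^{1/2}.
\end{equation}
The last step uses $n+2\le2\eps^{-9}\omega_n^9$ and the fact that $\eps^{-C\sqrt\eps}\to1$ as $\eps\to0$.

Group the indices $k\ge n$ according to $2^l\omega_n\le\omega_{k+1}<2^{l+1}\omega_n$ with $l\ge0$. By \eqref{K}, the sum of $R^k$ over the $l$th group is at most $C\eps(2^l\omega_n)^{-1/2}$. Hence
\begin{equation}\label{tail}
\sum_{n\le k<N}R^k\le C\eps\,\omega_n^{-1/2}.
\end{equation}
Taking $n=0$ gives $G_N\le C\eps$. By \eqref{VG} and \eqref{delta}, $\U^{N+1}$ lies within $C\eps$ of $\U_\circ$, and so in $\mathcal N$. Lemma \ref{lem1} then gives $G_{N+1}\le C\eps+C\eps^2\le\sqrt\eps$. Since \eqref{boot} holds for $N=0$, it holds for all $N$. Thus $G_n\le C\eps$ for all $n$, which proves \eqref{TV}.

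For $n\ge1$, Lemma \ref{lem5} and \eqref{K} give $y_{\mathcal D}^n\le CM_nV^n\le Cn^{-1/18}$. By \eqref{sup},
\[
\|\Z^n-\bar\Z(\cdot,t_n)\|_{L^\infty}\le Cn^{-1/72}\ln^{1/4}(n+2)\le Cn^{-1/80}.
\]
Since $|\bar\U-\U^{\rm ex}|\le C/n$ at time $t_n$, the error bounds follow.\qed

\section{The overheating layer}\label{sec6}

In this section, we prove Theorem \ref{thm2}. We first show that the acoustic waves passing a fixed interface are described by the linearized scheme, with an error that is summable over all time.

\subsection{Waves at a fixed interface}

\begin{lemma}\label{lem7}
In the setting of Theorem \ref{thm1},
\begin{equation}\label{small}
\sum_nR^n+\sup_n\big(\|\beta^n\|_1+\|s^n\|_\infty\big)\le C\eps^{4/3}.
\end{equation}
Moreover, for each $j$,
\begin{gather}
\sum_n\big(|\alpha_j^n|+|u_j^n|\big)\le C_j\eps,\label{usum}\\
\sum_n\big(|\sigma_{3,j}^n-\eps\pi_j^n|+|\sigma_{1,j}^n+\eps\pi_{-j}^n|\big)\le C_j\eps^{4/3}.\label{lin}
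\end{gather}
\end{lemma}

\begin{proof}
Let $N_1=\lceil\eps^{-27}\rceil$. By \eqref{tail}, $\sum_{n\ge N_1}R^n\le C\eps^2$. By \eqref{log} and \eqref{Qsum}, we have $\sum_{n<N_1}y^n\le C\eps|\ln\eps|$ and $\sum_nQ^n\le C\eps^2$. Since $M_n\le C\eps$, summing \eqref{H1} gives $\sum_{n<N_1}z^n\le C\eps^2$. Lemma \ref{lem1} and the Cauchy--Schwarz inequality now yield
\[
\sum_nR^n\le C\eps^{3/2}|\ln\eps|^{1/2}\le C\eps^{4/3}.
\]
The bound on $\beta$ follows from \eqref{transport} and $\|\beta^0\|_1\le C\eps^2$. The bound on $s$ follows because $|\jump s_j|\le C(|\beta_j|+|\alpha_j|^2)$ and $s_j^n=0$ for large $|j|$.

Mirror symmetry gives $\U_{1-j}^n=\mathbf J\U_j^n$. In particular $u_1=-u_0=\frac12\jump u_0$. By \eqref{line},
\[
|u_j|=|u_{1-j}|\le C\sum_{k=0}^{j-1}|\alpha_k|,\qquad j\ge1 .
\]
Thus \eqref{usum} follows from \eqref{trace}.

The coefficients $a_{3,j}$ and $b_{1,j}$ equal $\nu+O(\eps)$, and $R^n\le C\eps^2$. Comparing \eqref{transport} with its constant-coefficient version gives
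\[
\sum_j\big(|\sigma_{3,j}^n-\eps\pi_j^n|+|\sigma_{1,j}^n+\eps\pi_{-j}^n|\big)\le C(n+1)\eps^2 .
\]
So the times $n\le\eps^{-1/4}$ contribute at most $C\eps^{3/2}$ to \eqref{lin}. The later times contribute at most $C_j\eps^{4/3}$, by the second bound in \eqref{trace}, by \eqref{small}, and by the exponential decay of $\pi_{\pm j}^n$ in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Since $d_j=|u_j|$, we have $a_{2,j}+b_{2,j}=\nu|u_j|$. By \eqref{delta2},
\[
|\U_j^{n+1}-\U_j^n|\le C\big(A_j+|u_{j-1}|+|u_j|\big),
\]
which is summable in $n$ by \eqref{usum}. Hence $\U_j^\infty$ exists. For large $n$ the cell $I_j$ lies between the two rarefaction waves, so Theorem \ref{thm1} gives $u_j^\infty=0$ and $p_j^\infty=p_*$.

Fix $j\ge1$. As $S_j^0=0$, the cell entropy balance gives
\begin{equation}\label{balance}
S_j^\infty=\sum_n\mathcal P_j^n-\nu\sum_n\big(\widehat q_j^{\,n}-\widehat q_{j-1}^{\,n}\big).
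\end{equation}
We evaluate the terms in turn.

\textbf{Production.} In \eqref{prod} we have $G_nA_j^2+A_jB_j\le C\eps^{4/3}A_j$ and $\mathcal M_j\le C\eps^{8/3}(|u_{j-1}|+|u_j|)$. By Lemma \ref{lem7},
\[
\sum_n\mathcal P_j^n=\gamma\nu(1-\nu)\mu_{j-1}\eps^2+O_j(\eps^{7/3}).
\]

\textbf{Flux at $j\ge1$.} Insert \eqref{flux} into \eqref{qhat}, and use $\W\cdot\rr_1=s$ and \eqref{small}. This gives
\[
\widehat q_j=\W_j\cdot\g_j+\gamma\sigma_{1,j}^2+O\big(\eps^{4/3}(|u_j|+|\alpha_j|)\big).
\]
By \eqref{quad} and homogeneity,
\[
\W_j\cdot\g_j=\gamma\chi\eps^2(\pi_j^n)^2+O\big(\eps|\alpha_j-(0,\eps\pi_j^n)|+\eps^2|\alpha_j|\big).
\]
Lemma \ref{lem7} then yields $\sum_n\widehat q_j^{\,n}=\gamma\chi\mu_j\eps^2+O_j(\eps^{7/3})$.

\textbf{Flux at the center.} By symmetry, $\hF_0=(0,\widehat p,0)^\top$ for some $\widehat p$, and $\jump\U_0=(0,-2\rho_0u_0,0)^\top$. Thus $\sigma_{1,0}=u_0(1+O(\eps))$ and $\beta_0=O(\eps|u_0|)$. From \eqref{flux} we get $\widehat p-p_0=u_0(1+O(\eps))$. Using $\W\cdot\F=Su-\rho u$ and $1/\theta_0=\gamma+O(\eps)$, we find
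\[
\widehat q_0=-\frac{u_0}{\theta_0}(\widehat p-p_0)+\gamma\sigma_{1,0}^2+O(\beta_0^2)=O(\eps u_0^2).
\]
Hence $\sum_n\widehat q_0^{\,n}=O(\eps^3)$.

Substituting into \eqref{balance} gives $S_j^\infty=\gamma\kappa_j\eps^2+O_j(\eps^{7/3})$. The same expansion holds for $s_j^\infty$, because $\rho_j^\infty=1+O(\eps)$. At the pressure $p_*$ we have $\theta=\theta_*\exp(\frac{\gamma-1}\gamma s)$, and \eqref{layer} follows.

It remains to find a positive $\kappa_j$. We have $\sum_n\pi_J^n=1/\nu$, and $\pi_J^n\le Cn^{-1/2}\le CJ^{-1/2}$ for $n\ge J\ge1$. Therefore $\mu_J\to0$, and for large $J$,
\[
\sum_{j=1}^J\kappa_j=\nu(1-\nu)\sum_{j=0}^{J-1}\mu_j-\nu\chi\mu_J>0 .
\]
Applying \eqref{layer} with an index $j$ for which $\kappa_j>0$ gives the last assertion.\qed

\section{Conclusions}\label{sec7}

We have determined what mesh refinement does to the overheating error in weak symmetric receding flows. The Godunov, Roe, and HLLC schemes converge uniformly in velocity and pressure, but they keep a temperature layer of height proportional to $\eps^2$, with an explicit leading-order profile. Every admissible contact-resolving flux leaves such a layer. Admissible contact-diffusive fluxes, including HLL, leave none. The main step was a uniform TV bound for the fully discrete schemes, whose proof also makes the velocity in the central cells summable in time.

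The results require a small Mach number and a first-order scheme. They do not cover the strong rarefactions of the standard 123 test or high-order reconstructions, and the exponents $1/80$ and $7/3$ are not claimed to be sharp. Colliding flows are also not covered. There the computations of Banks \cite{Banks} suggest that even the bound \eqref{TV} can fail.

\end{document}
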